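# Value groups and residue fields of rational function fields: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every valued field $(K,v)$ and every $n\ge 1$, we determine the value groups and residue fields of the extensions of $v$ to $K(x_1,\dots,x_n)$. Kuhlmann's classification left open the case where both the value group extension and the residue field extension are finite. We show that this case occurs if and only if $K$ has an immediate extension of transcendence degree $n$, answering a question of Blaszczok and Kuhlmann. We also determine, in terms of the completion of $K$, when such an immediate extension exists. There is no restriction on rank, characteristic, defect or residue field.

## 1. Introduction

Write $vK$, $Kv$, $K^h$ and $\widehat K$ for the value group, residue field, henselization and completion of a valued field $(K,v)$. For a valued extension $F|K$, put
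$$e(F|K)=(vF:vK),\qquad f(F|K)=[Fv:Kv].$$
The extension is *immediate* if $e=f=1$. A valued field is *maximal* if it has no proper immediate extension.

Let $\Gamma\supseteq vK$ be an ordered abelian group and $k\supseteq Kv$ a field. We say that $(\Gamma,k)$ is *realized* on a field $F\supseteq K$ if some extension of $v$ to $F$ has value group $\Gamma$ and residue field $k$, up to isomorphism over $vK$ and $Kv$.

### Previous results

The main theorem of Kuhlmann [K1, Theorem 1.6], corrected in [BK2, Theorem 2.1], gives sufficient conditions for $(\Gamma,k)$ to be realized on $K(x_1,\dots,x_n)$. Necessary conditions are given in [K1, Theorem 1.7]. The two agree except in the *finite case*, where $\Gamma/vK$ and $k|Kv$ are both finite. In that case the following was known.

* It is sufficient that $K$ have an immediate extension of transcendence degree $n$. It is necessary that the algebraic closure of $K$ have one [K1]. The second condition is strictly weaker [BK2, §2].
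* Blaszczok and Kuhlmann proved that the first condition is necessary **if $vK$ is $p$-divisible and $Kv$ is perfect**, where $p$ is the characteristic exponent of $Kv$ [BK2, Theorem 2.4]. Their proof uses a uniqueness theorem for maximal immediate extensions; see also [BK3].
* It is also sufficient that $K^h$ have an infinite separable-algebraic extension $L$ with $vL\subseteq\Gamma$ and $Lv\subseteq k$ [BK2, Theorem 2.3].
* For discrete valuations of rank one and $n=1$, the valuations in question are described by Peruginelli [Pe, Theorem 2.5]; see also [CP].

Blaszczok and Kuhlmann ask whether the finite case always forces an immediate extension of transcendence degree $n$. They remark that their Theorem 2.3 casts doubt on this [BK2, §2].

### New results

The answer is yes, and the criterion can be made explicit.

**Theorem A.** *Let $(K,v)$ be a nontrivially valued field, let $n\geq1$, and let $\Gamma/vK$ and $k|Kv$ be finite. The following are equivalent.*

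* (a) *$(\Gamma,k)$ is realized on $K(x_1,\dots,x_n)$.*
* (b) *Some valued extension $F|K$ of transcendence degree at least $n$ has finite $e$ and $f$.*
* (c) *$K$ has an immediate extension of transcendence degree $n$.*
* (d) *Either $\operatorname{trdeg}\widehat K|K\ge n$, or no finite valued extension of $\widehat K$ is maximal.*

Together with the cases settled in [K1], this completes the classification. Call $k$ *ruled* if it is a rational function field in one variable over a finitely generated extension of $Kv$.

**Theorem B.** *Let $(K,v)$ be any valued field, $n\ge1$ and $\Gamma\neq0$. Let $\rho$ be the rational rank of $\Gamma/vK$ and let $\tau=\operatorname{trdeg}k|Kv$. Then $(\Gamma,k)$ is realized on $K(x_1,\dots,x_n)$ if and only if one of the following holds.*

* (I) *$\rho+\tau=n$, and $\Gamma/vK$ and $k|Kv$ are finitely generated. Moreover, if $\rho=0$, then $k$ is ruled. If $\rho=1$ and $v$ is trivial on $K$, then $k$ is ruled or is a simple algebraic extension of a purely transcendental extension of $Kv$.*
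* (II) *$\rho+\tau<n$, and $\Gamma/vK$ and $k|Kv$ are countably generated and not both finite.*
* (III) *$\Gamma/vK$ and $k|Kv$ are finite, and condition* (d) *holds.*

Cases (I) and (II) are Kuhlmann's. Case (III) is new, and rests on the following structure theorem.

**Theorem C.** *Let $(K,v)$ be nontrivially valued.*

1. *Every maximal immediate extension of $K$ is either algebraic of bounded degree over $\widehat K$, or of transcendence degree at least $2^{\aleph_0}$ over $\widehat K$.*
2. *If no finite valued extension of $\widehat K$ is maximal, then the second alternative holds for some maximal immediate extension.*
3. *If a finite valued extension $N$ of $\widehat K$ is maximal, then every valued extension $F|K$ with finite $e$ and $f$ satisfies*
$$[\widehat F:\widehat K]\le ef\,[N:\widehat K].$$

Here "bounded degree" means that a single integer bounds the degrees of all elements. By part 1, all maximal immediate extensions of finite transcendence degree over $K$ have the same transcendence degree, namely that of $\widehat K$.

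We also show that condition (c) is invariant under finite extensions of $K$ (Section 6). In Section 7 we extend the classification for $\rho+\tau<n$ to function fields that need not be rational.

Maximal immediate extensions need not be unique, and one field can have both an algebraic one and one of infinite transcendence degree [BK1, Theorem 1.5]. Our proof avoids this difficulty by comparing them only as vector spaces. A Baire category argument then turns linear independence into algebraic independence.

## 2. Preliminaries

From now on valuations are nontrivial, except in the proof of Theorem B. A *ball* in a valued field $N$ is a set $\{z\in N: v(z-a)\ge\gamma\}$ with $a\in N$ and $\gamma\in vN$. Balls are open and form a basis of the topology. Two balls that meet are comparable under inclusion. *Complete* means that every Cauchy net converges.

We use the following standard facts.

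**(F1)** Every valued field has a maximal immediate extension. A valued field is maximal if and only if every chain of balls in it has nonempty intersection. Maximal fields are henselian and complete. See [Ka] and [ADH, Ch. 3].

**(F2)** The extension $\widehat K|K$ is immediate. If $N\supseteq K$ is complete and $vK$ is cofinal in $vN$, then the closure of $K$ in $N$ is a copy of $\widehat K$ [ADH, §3.2]. Cofinality holds whenever $vN/vK$ is torsion. In particular, every maximal immediate extension of $K$ contains $\widehat K$.

**(F3)** Let $F|K$ have finite $e$ and $f$. Choose $\eta_1,\dots,\eta_e\in F$ whose values represent $vF/vK$, and $\vartheta_1,\dots,\vartheta_f\in F$ whose residues form a basis of $Fv|Kv$. Then the products $b_1,\dots,b_{ef}$ of the form $\eta_r\vartheta_s$ satisfy
$$v\Big(\sum c_ib_i\Big)=\min_i v(c_ib_i)\qquad(c_i\in K).$$
See [K1, Lemma 2.8].

**(F4)** If $\Gamma/vK$ and $k|Kv$ are finite, there is a valued extension $K(a)|K$ of degree $(\Gamma:vK)[k:Kv]$ with value group $\Gamma$ and residue field $k$. For every immediate extension $E|K$, the extension $E(a)|K(a)$ is immediate. See [K1, Theorem 2.14 and Lemma 2.2].

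The next lemma is classical. We include the proof because we need it in arbitrary rank.

**Lemma 2.1.** *Let $C$ be complete, and let $N|C$ be a valued extension with $vC$ cofinal in $vN$. Let $b_1,\dots,b_m\in N$ be linearly independent over $C$. Then there is $\gamma\in vC$ such that*
$$v\Big(\sum c_ib_i\Big)\le\gamma+\min_i vc_i\qquad\text{for all }c\in C^m\setminus\{0\}.\tag{1}$$
*Consequently:*

1. *The $C$-span of the $b_i$ is complete, hence closed in $N$. In particular, finite valued extensions of $C$ are complete.*
2. *If $b_i'\in N$ and $v(b_i'-b_i)>\gamma$ for all $i$, then for all $c\ne0$,*
$$v\Big(\sum c_ib_i'-\sum c_ib_i\Big)>v\Big(\sum c_ib_i\Big).$$
*In particular, the $b_i'$ are linearly independent over $C$.*

*Proof.* By (1), the coordinates of a Cauchy net in the span are Cauchy nets in $C$. They converge in $C$, and by cofinality also in $N$. So (1) implies assertion 1. It implies assertion 2 because the left-hand side there exceeds $\gamma+\min_i vc_i$.

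We prove (1) by induction on $m$, the case $m=0$ being vacuous. By induction, the span $W_i$ of the $b_j$ with $j\neq i$ is closed. Since $b_i\notin W_i$, there is $\gamma_i\in vC$ with $v(b_i+w)\le\gamma_i$ for all $w\in W_i$. Hence $v(\sum_j c_jb_j)\le vc_i+\gamma_i$ whenever $c_i\neq0$. Take $\gamma=\max_i\gamma_i$. ∎

## 3. An upper bound for degrees

**Proposition 3.1.** *Let $N|K$ be a valued extension with $N$ maximal and $vN/vK$ torsion. Let $F|K$ be any valued extension with finite $e$ and $f$. Then there is a $K$-linear injection $F\to N^{ef}$. Hence, as cardinals,*
$$[F:K]\le ef\,[N:K].$$

*Proof.* Regard $vF$ and $vN$ as subgroups of the ordered divisible hull of $vK$. Take $b_1,\dots,b_{ef}$ as in (F3), and let $V$ be their $K$-span. The $i$-th coordinate function $\lambda_i:V\to K\subseteq N$ satisfies
$$v\lambda_i(z)\ge vz-vb_i.\tag{2}$$

*Step 1: $\lambda_i$ extends to a $K$-linear map $F\to N$ satisfying (2).* This is Ingleton's Hahn–Banach argument [In]. By Zorn's lemma, it suffices to extend such a map from a subspace $W$ to $W+Kz$, where $z\notin W$. For $w\in W$ put
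$$D_w=\{a\in N:\ v(a-\lambda_i(w))\ge v(z-w)-vb_i\}.$$
If $v(z-w)\le v(z-w')$, then
$$v(\lambda_i(w)-\lambda_i(w'))\ge v(w-w')-vb_i\ge v(z-w)-vb_i,$$
so $D_{w'}\subseteq D_w$. Thus the $D_w$ form a chain of nonempty sets.

We claim that they have a common point. This needs a short argument because their radii may lie outside $vN$. The claim is clear if the chain has a least member. Otherwise, for each $w$ choose $w'$ with $D_{w'}\subsetneq D_w$, and choose $u\in D_w\setminus D_{w'}$. The ball with centre $\lambda_i(w')$ and radius $v(u-\lambda_i(w'))\in vN$ lies between $D_{w'}$ and $D_w$. These balls meet pairwise, so they form a chain. By (F1) they have a common point, which lies in every $D_w$.

Let $a$ be a common point and set $\lambda_i(z)=a$. For $c\in K^\times$ and $w\in W$, the relation $a\in D_{-w/c}$ gives
$$v(ca+\lambda_i(w))\ge v(cz+w)-vb_i,$$
as required.

*Step 2: the map $(\lambda_i)_i:F\to N^{ef}$ is injective.* Let $z\in F^\times$. Choose $r$ and $c\in K$ with $vz=v(c\eta_r)$, and express the residue of $z/(c\eta_r)$ in terms of the residues of the $\vartheta_s$. This gives $z_0=\sum c_ib_i\in V$ with $v(z-z_0)>vz$.

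By (F3), $v(c_ib_i)=vz_0=vz$ for some $i$. For this $i$, (2) gives
$$v\lambda_i(z-z_0)>vz-vb_i=vc_i=v\lambda_i(z_0).$$
Therefore $\lambda_i(z)\ne0$. ∎

The case $e=f=1$ recovers the known fact that all maximal immediate extensions of a valued field have the same degree over it. See [Co] for fields where this degree is finite.

## 4. Constructing algebraically independent elements

Sufficient conditions for a maximal field to have infinite transcendence degree over a subfield are given in [BK1, Theorem 1.1], by refining a method of MacLane and Schilling. Over a complete subfield with cofinal value group there is the following dichotomy. The last step of its proof is Mycielski's tree construction [My].

**Proposition 4.1.** *Let $C$ be complete, and let $N\supseteq C$ be maximal with $vC$ cofinal in $vN$. Then either $N|C$ is algebraic of bounded degree, or $\operatorname{trdeg}N|C\ge2^{\aleph_0}$.*

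*Proof.* Assume that the first alternative fails. For $r,d\geq1$, let $U_{r,d}$ be the set of $y\in N^r$ for which the $(d+1)^r$ monomials
$$y^\mu=y_1^{\mu_1}\cdots y_r^{\mu_r},\qquad 0\le\mu_i\le d,$$
are linearly independent over $C$.

*The set $U_{r,d}$ is open.* This follows from Lemma 2.1(2) and the continuity of monomials.

*It is nonempty.* Choose $u\in N$ that is transcendental or of degree at least $(d+1)^r$ over $C$. Put $z_i=u^{(d+1)^{i-1}}$ for $1\le i\le r$. The monomials $z^\mu$ are exactly $1,u,\dots,u^{(d+1)^r-1}$, so $z\in U_{r,d}$.

*It is dense.* Given $y\in N^r$, put $y(t)=y+t(z-y)$ for $t\in C$. The $y(t)^\mu$ are polynomials in $t$ whose coefficients lie in one finite-dimensional $C$-subspace of $N$. Their coordinates in a basis of this subspace form a matrix over $C[t]$, which has rank $(d+1)^r$ at $t=1$. So some minor of that size is a nonzero polynomial, and $y(t)\in U_{r,d}$ for all but finitely many $t\in C$. Since $vC$ is nontrivial and cofinal in $vN$, such points $y(t)$ come arbitrarily close to $y$.

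We now choose balls $B_s\subseteq N$, indexed by finite binary words $s$, such that
$$B_{s0}\cup B_{s1}\subseteq B_s,\qquad\prod_{s\in\{0,1\}^d}B_s\subseteq U_{2^d,d}\quad(d\ge1).\tag{3}$$
Start with any ball $B_\emptyset$. Suppose that the balls have been chosen for words of length $d-1$. The set $\prod_{s\in\{0,1\}^d}B_{s|(d-1)}$ is nonempty and open. Its intersection with $U_{2^d,d}$ is therefore nonempty and open, and so contains a product of balls. Use these balls for the words of length $d$.

By (F1), for each infinite binary sequence $\sigma$ we can choose $y_\sigma\in\bigcap_dB_{\sigma|d}$.

Let $\sigma_1,\dots,\sigma_r$ be distinct, and let $0\ne g\in C[X_1,\dots,X_r]$. Choose $d\ge\max(1,\deg g)$ so large that the words $\sigma_i|d$ are distinct. Then the $y_{\sigma_i}$ occur in distinct positions among the coordinates of a point of the product in (3). Hence $g(y_{\sigma_1},\dots,y_{\sigma_r})\neq0$. So the $2^{\aleph_0}$ elements $y_\sigma$ are algebraically independent over $C$. ∎

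In positive characteristic, an infinite extension can have bounded degree. The next result shows that a suitable choice of maximal immediate extension avoids this. Its proof deforms an inseparable polynomial into a separable one, an idea used in [K2].

**Proposition 4.2.** *Let $C$ be complete, and suppose that no finite valued extension of $C$ is maximal. Then $C$ has a maximal immediate extension that is not algebraic of bounded degree over $C$.*

*Proof.* Extend $v$ to the algebraic closure $\widetilde C$. By Zorn's lemma, choose $L\subseteq\widetilde C$ maximal among the immediate separable-algebraic extensions of $C$. Let $M$ be a maximal immediate extension of $L$, and hence of $C$.

If $L|C$ is infinite, then $L$ contains elements of arbitrarily large degree by the primitive element theorem, and we are done.

Suppose that $L|C$ is finite. Then $L$ is complete by Lemma 2.1, and $M\neq L$ by hypothesis. We show that $M|L$ is transcendental.

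If it is algebraic, we may embed $M$ in $\widetilde C$ as a valued field over $L$, since the extensions of $v$ from $L$ to $\widetilde C$ are conjugate. By the choice of $L$, the extension $M|L$ is purely inseparable. So $\operatorname{char}L=p>0$, and there is $a\in M\setminus L$ with $a^p\in L$. After scaling by an element of $L^\times$, we may assume $va\ge0$.

Apply Lemma 2.1 to $1,a,\dots,a^{p-1}$ in the extension $\widetilde C|L$, obtaining $\gamma$. Choose $\varepsilon\in L^\times$ with $v\varepsilon>\max(0,p\gamma)$, and let $\theta\in\widetilde C$ be a root of the separable polynomial
$$X^p-\varepsilon X-a^p.$$
Then $v\theta\geq0$ and $(\theta-a)^p=\varepsilon\theta$. Hence
$$v(\theta^i-a^i)\ge v(\theta-a)>\gamma\qquad(0\le i<p).$$
By Lemma 2.1(2), $[L(\theta):L]=p$, and
$$v(g(\theta)-g(a))>vg(a)$$
for every nonzero $g\in L[X]$ of degree less than $p$.

Every nonzero element of $L(\theta)$ has the form $g(\theta)$ with such a $g$. It therefore has the same value as $g(a)\in M$ and, if that value is $0$, the same residue. Since $M|L$ is immediate, so is $L(\theta)|L$. This contradicts the choice of $L$. ∎

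## 5. Proofs of the main theorems

**Proof of Theorem C.** Part 1 is Proposition 4.1 with $C=\widehat K$. Part 2 follows from part 1 and Proposition 4.2.

For part 3, $vK$ is cofinal in $vF$, so $\widehat K\subseteq\widehat F$ by (F2). The extension $\widehat F|\widehat K$ has the same $e$ and $f$ as $F|K$. Apply Proposition 3.1 over $\widehat K$. ∎

**Proof of Theorem A.** The implication (a)⇒(b) is trivial.

(b)⇒(d). Suppose that some finite valued extension of $\widehat K$ is maximal. By Theorem C(3), $\widehat F|\widehat K$ is finite. Therefore
$$n\le\operatorname{trdeg}F|K\le\operatorname{trdeg}\widehat F|K=\operatorname{trdeg}\widehat K|K.$$

(d)⇒(c). Either $\widehat K$ or the field supplied by Theorem C(2) is an immediate extension of $K$ containing $n$ algebraically independent elements. Adjoin these elements to $K$.

(c)⇒(a). This implication is due to Kuhlmann, and we recall the argument. Take an immediate extension $E=K(y_1,\dots,y_n)$ with the $y_i$ algebraically independent over $K$. Take $a$ as in (F4), so that $E(a)$ has value group $\Gamma$ and residue field $k$.

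Choose finitely many $g_j\in K[X]$ with $g_j(a)\ne0$ such that the values $vg_j(a)$ generate $\Gamma$ over $vK$, and the residues of those $g_j(a)$ of value $0$ generate $k$ over $Kv$. For $c\in K^\times$ of sufficiently large value, $x_1=a+cy_1$ satisfies
$$v(g_j(x_1)-g_j(a))>vg_j(a)\quad\text{for all }j.$$
Thus the subfield $K(x_1,y_2,\dots,y_n)$ of $E(a)$ has value group $\Gamma$ and residue field $k$. Its $n$ generators are algebraically independent over $K$, because $a$ is algebraic. ∎

**Proof of Theorem B.** Suppose first that $\Gamma/vK$ and $k|Kv$ are not both finite. Then [K1, Theorem 1.7] says that (I) or (II) is necessary. Parts B and A of [BK2, Theorem 2.1] say, respectively, that (I) and (II) are sufficient.

If both are finite, then $v$ is nontrivial on $K$ because $\Gamma\ne0$, and Theorem A applies. ∎

Theorem A also shows that the hypothesis of [BK2, Theorem 2.3] implies the existence of immediate extensions of every finite transcendence degree. So the possible counterexamples suggested there do not exist.

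## 6. The largest admissible number of variables

Let $\iota(K)\in\{0,1,2,\dots,\infty\}$ be the supremum of the integers $n$ for which $K$ has an immediate extension of transcendence degree $n$. Writing $\infty$ for every infinite cardinal, Theorem A gives
$$\iota(K)=\begin{cases}\operatorname{trdeg}\widehat K|K&\text{if some finite valued extension of $\widehat K$ is maximal,}\\ \infty&\text{otherwise.}\end{cases}\tag{4}$$
Since henselizations are immediate and algebraic, $\iota(K^h)=\iota(K)$.

Every value occurs, with any prescribed residue field $k_0$. Indeed, remove $m\le\aleph_0$ elements from a transcendence basis of $k_0((t))|k_0(t)$ and adjoin the remaining ones to $k_0(t)$. The resulting field has completion $k_0((t))$, so its invariant is $m$.

**Corollary 6.1.** *If $F|K$ is a finitely generated valued extension with finite $e$ and $f$, then*
$$\iota(K)=\iota(F)+\operatorname{trdeg}F|K.$$
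*In particular, $\iota$ is invariant under all finite extensions, including inseparable extensions and extensions with defect.*

*Proof.* An immediate extension of $F$ has finite $e$ and $f$ over $K$. So the implication (b)⇒(c) gives "$\ge$".

For the reverse inequality we may assume $\iota(F)<\infty$. By (4), there is a maximal field $N$ finite over $\widehat F$, and
$$\operatorname{trdeg}N|K=\iota(F)+\operatorname{trdeg}F|K<\infty.$$
By Proposition 4.1, $N|\widehat K$ is algebraic. The compositum $F\widehat K\subseteq\widehat F$ is therefore finite over $\widehat K$. It is complete by Lemma 2.1, so it equals $\widehat F$. Thus $N|\widehat K$ is finite, and (4) gives $\iota(K)=\operatorname{trdeg}N|K$. ∎

**Corollary 6.2.** *Suppose that $v$ has rank one. Then $\iota(K)=\operatorname{trdeg}\widehat K|K$ if $\widehat K$ is maximal, and $\iota(K)=\infty$ otherwise.*

*Proof.* Suppose that $N|\widehat K$ is finite and $N$ is maximal, that is, spherically complete. A $\widehat K$-hyperplane of $N$ is closed by Lemma 2.1. The quotient of a spherically complete normed space by a closed subspace is spherically complete [vR, Ch. 4]. Here the quotient is $\widehat K$ with a rescaled norm, so $\widehat K$ is maximal. Now apply (4). ∎

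**Example 6.3.** In higher rank, the finite extensions in (d) cannot be omitted. Let $\Omega$ be a maximal immediate extension of $\mathbb C_p$. It is algebraically closed of characteristic $0$, so $\Omega=R(\sqrt{-1})$ for some real closed subfield $R$.

Give $K=R((t))$ the $t$-adic valuation composed with the valuation of $R$. Then $K$ is complete. It is not henselian, since $X^2-X+p$ has simple roots in the residue field but no root in the formally real field $K$. So $K$ is not maximal.

However, $K(\sqrt{-1})=\Omega((t))$ is maximal, because its valuation is a composite of two maximal valuations. Hence $\iota(K)=0$.

## 7. Other function fields

Let $F|K$ be any finitely generated field extension of transcendence degree $n\ge1$. It is finite over a rational function field. So Theorem A shows that $v$ has an extension to $F$ with finite $e$ and $f$ if and only if $n\le\iota(K)$. Given a suitable point, we can also prescribe the value group and residue field.

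**Theorem D.** *Let $(K,v)$ be nontrivially valued, and let $X$ be a smooth integral $K$-variety of dimension $n$. Let $(\Gamma,k)$ satisfy $\rho+\tau<n$. Assume:*

(P) *$X$ has a point in a finite separable extension $L$ of $K^h$ with $vL\subseteq\Gamma$ and $Lv\subseteq k$.*

*Then $(\Gamma,k)$ is realized on $K(X)$ if and only if* (II) *or* (III) *holds.*

*If $\operatorname{char}Kv=0$ and $\rho=\tau=0$, then* (P) *is itself necessary for $(\Gamma,k)$ to be realized on $K(X)$.*

*Proof. Necessity of (II) or (III).* The field $K(X)$ is finite over a rational function field in $n$ variables. So countable generation follows from Theorem B and the fundamental inequality. In the finite case, (d) follows from Theorem A.

*Sufficiency.* By Corollary 6.1, $\iota(L)=\iota(K^h)=\iota(K)$. So (II) or (III) also holds over $L$. By Theorem B, $(\Gamma,k)$ is realized on a rational function field $E=L(y_1,\dots,y_n)$. Replacing $y_i$ by $cy_i^{\pm1}$ with $c\in K^\times$, we can make all $vy_i$ exceed any prescribed element of the divisible hull of $vK$.

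A smooth variety is locally standard étale over an open subset of affine space. We may therefore identify a neighbourhood of the given point with an open subset of a hypersurface
$$h(T_1,\dots,T_n,Z)=0,\qquad h\in K[T,Z]\text{ irreducible},$$
in such a way that the point becomes $(a,b)\in L^n\times L$ with $\frac{\partial h}{\partial Z}(a,b)\ne0$.

Multiply $h(a+T,b+Z)$ by a nonzero constant of $L$ to make its coefficients integral. Let $\alpha$ be twice the value of its coefficient of $Z$. By the Newton form of Hensel's lemma, $h(x,Z)$ has a root in $E^h$ whenever $x\in E^n$ and $v(x_i-a_i)>\alpha$ for all $i$.

If $\theta$ generates $L|K^h$, then so does $a_1+c\theta$ for all but finitely many $c\in K$. Choose such a generator $a_1'$ with $v(a_1'-a_1)>\alpha$. Arrange that all $vy_i>\alpha$, and that $vy_1$ exceeds the values of all differences of distinct $K^h$-conjugates of $a_1'$. Put
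$$x_1=a_1'+y_1,\qquad x_i=a_i+y_i\quad(i>1).$$
Krasner's lemma [K1, Lemma 2.21] gives $a_1'\in K(x)^h$. So $K(x)^h$ contains $L$ and all the $y_i$, whence $K(x)^h=E^h$.

Choose $z\in E^h$ with $h(x,z)=0$. The $x_i$ are algebraically independent over $K$, so $K(x,z)\cong K(X)$ over $K$. Since
$$K(x)\subseteq K(x,z)\subseteq K(x)^h=E^h,$$
this field has value group $\Gamma$ and residue field $k$.

*The last assertion.* Suppose that $(\Gamma,k)$ is realized on $F=K(X)$, with $\operatorname{char}Kv=0$ and $\rho=\tau=0$. The relative algebraic closure $L'$ of $K$ in $F^h$ is henselian, and $F^h|L'$ is immediate by Hensel's lemma [BK1, Lemma 2.4]. By the Ax–Kochen–Ershov theorem, $L'$ is an elementary subfield of $F^h$. Since $X(F^h)\neq\emptyset$, we get $X(L')\ne\emptyset$. Any such point is defined over a finite subextension of $L'|K^h$, which proves (P). ∎

## References

Statement numbers in [BK1], [BK2], [K1] and [Pe] refer to the arXiv versions.

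[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Ann. of Math. Studies 195, Princeton, 2017.

[BK1] A. Blaszczok, F.-V. Kuhlmann, Algebraic independence of elements in immediate extensions of valued fields, *J. Algebra* 425 (2015), 179–214. arXiv:1304.1381.

[BK2] A. Blaszczok, F.-V. Kuhlmann, Corrections and notes to "Value groups, residue fields and bad places of rational function fields", *Trans. Amer. Math. Soc.* 367 (2015), 4505–4515. arXiv:1407.3760.

[BK3] A. Blaszczok, F.-V. Kuhlmann, On maximal immediate extensions of valued fields, *Math. Nachr.* 290 (2017), 7–18.

[CP] G. W. Chang, G. Peruginelli, Approximating DVRs by elements of bounded ramification, arXiv:2608.30483.

[Co] F. Couchot, Valuation domains with a maximal immediate extension of finite rank, arXiv:0901.1651.

[In] A. W. Ingleton, The Hahn–Banach theorem for non-Archimedean valued fields, *Proc. Cambridge Philos. Soc.* 48 (1952), 41–45.

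[Ka] I. Kaplansky, Maximal fields with valuations, *Duke Math. J.* 9 (1942), 303–321.

[K1] F.-V. Kuhlmann, Value groups, residue fields and bad places of rational function fields, *Trans. Amer. Math. Soc.* 356 (2004), 4559–4600. arXiv:1003.5685.

[K2] F.-V. Kuhlmann, A classification of Artin–Schreier defect extensions and characterizations of defectless fields, *Illinois J. Math.* 54 (2010), 397–448.

[My] J. Mycielski, Independent sets in topological algebras, *Fund. Math.* 55 (1964), 139–147.

[Pe] G. Peruginelli, Transcendental extensions of a valuation domain of rank one, arXiv:1611.00177.

[vR] A. C. M. van Rooij, *Non-Archimedean Functional Analysis*, Marcel Dekker, 1978.
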